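\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\FPP}{\mathsf{FP}^{\mathsf{PSPACE}}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\Prev}{\operatorname{Prev}}
\newcommand{\halt}{\mathrm{halt}}
\newcommand{\enext}{e_{\mathrm{next}}}
\newcommand{\eprev}{e_{\mathrm{prev}}}
\newcommand{\estart}{e_{\mathrm{start}}}
\newcommand{\estop}{e_{\mathrm{stop}}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\vx}[1]{\mathsf{#1}}
\newcommand{\wo}[1]{\,\mathsf{#1}\,}
\newcommand{\piv}[1]{\xrightarrow{\;\mathsf{#1}\;}}

\title{The Complexity of Thomason's Lollipop Algorithm}
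\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein characterized $\FPP$ as the class of problems reducible to iterating a polynomial-time bijection. We show that one classical bijection suffices: the path rotation by which Thomason's lollipop algorithm finds a second Hamiltonian cycle in a cubic graph. Computing the output of this algorithm is $\FPP$-complete, answering a question of Eppstein. It remains complete for 3-connected cubic graphs of bounded pathwidth that are planar, and for those that are bipartite; for graphs that are both, the algorithm is known to take linearly many steps. We also deduce that reconfiguring Hamiltonian paths by edge exchanges is $\PSPACE$-complete.
\end{abstract}

\section{Introduction}

A \emph{reversible} process can be run backwards as easily as forwards. Eppstein~\cite{Epp} proved that this restriction costs nothing when the process may run for exponentially many steps: the problems reducible to computing $f^{(N)}(x)$, for a polynomial-time invertible bijection $f$ and a binary number $N$, are exactly those of $\FPP$, the functions computable in polynomial time with a $\PSPACE$ oracle. He found complete problems of this form in reversible circuits, cellular automata, and piecewise linear maps.

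His principal example from graph algorithms was left unclassified. By a theorem of Smith, a cubic graph with a Hamiltonian cycle through a given edge has a second one through that edge~\cite{Tut}. Thomason's \emph{lollipop algorithm}~\cite{Tho} finds such a cycle. It opens the given cycle into a path, and then repeatedly adds an edge at the free end of the path and removes another edge, until the path can be closed again. Each step is forced, and each can be undone. Eppstein showed that the function computed by this algorithm lies in $\FPP$, and left the following question open:

\begin{quotation}
\noindent
Given a cubic graph, a Hamiltonian cycle, and an oriented edge of that cycle, is it $\FPP$-complete to find the cycle that the lollipop algorithm returns?
\end{quotation}

Exponential lower bounds on the number of steps do not settle this, because the output might be found without performing the steps. The difficulty in proving hardness is that a step is not local. It reverses an arbitrarily long part of the path, and later steps depend on the directions in which the path passes through their vertices. We answer the question affirmatively by controlling these reversals. In our first construction they cancel in pairs, and the direction of a subpath serves as memory. In our second, which is planar, the components work regardless of their direction.

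\subsection{New results}

\begin{itemize}
\item Computing the output of the lollipop algorithm is $\FPP$-complete under many-one reductions, and testing whether the output contains a given edge is $\PSPACE$-complete. This holds for 3-connected bipartite cubic graphs of bounded pathwidth (Theorem~\ref{thm:bipartite}).
\item The same holds for 3-connected planar cubic graphs of bounded pathwidth (Theorem~\ref{thm:planar}).
\item Every problem in $\FPP$ has a Turing reduction to computing iterates of the single bijection that performs a step of the algorithm (Theorem~\ref{thm:iterate}). Thus this one bijection can replace the arbitrary bijections in Eppstein's characterization.
\item It is $\PSPACE$-complete to test whether one Hamiltonian path can be changed into another by exchanging one edge at a time, even in planar graphs of maximum degree three and bounded pathwidth (Theorem~\ref{thm:reconfig}). This settles a case left open by Bousquet et al.~\cite{Bou}.
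\end{itemize}

The first two results cannot be combined unless $\mathsf{P}=\PSPACE$: Bj\"orklund, Kaski, and Nederlof~\cite[Theorem~3]{BKN} proved that the algorithm stops within $n$ steps on every $n$-vertex cubic bipartite Pfaffian graph, and planar graphs are Pfaffian. Note also that, for bounded pathwidth, dynamic programming finds \emph{some} second Hamiltonian cycle in polynomial time. The hardness lies entirely in finding the one that Thomason's algorithm selects.

As in~\cite{Epp}, a many-one reduction between functional problems consists of polynomial-time preprocessing, one call to the target problem, and polynomial-time postprocessing. A Turing reduction may make polynomially many calls.

\subsection{Related work}

Krawczyk~\cite{Kra} and Cameron~\cite{Cam} found graphs on which the lollipop algorithm takes exponentially many steps. Further families are due to Zhong~\cite{Zho} and to Bria\'nski and Szady~\cite{BS}, whose graphs are 3-connected and planar. The outputs of some other path-following algorithms are known to be $\PSPACE$-hard to compute, including the Lemke--Howson algorithm~\cite{GPS} and the simplex method with Dantzig's rule~\cite{FS}.

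Papadimitriou~\cite{Pap} asked whether finding an arbitrary second Hamiltonian cycle is $\PPA$-complete. In the work closest to ours, Liu~\cite{Liu} recently proved that it is, for odd-degree graphs in which all but one vertex have degree three. Like ours, his reduction changes one bit at a time, uses tests that do not read the bit being changed, encodes bits in the way a path traverses marked segments, and is checked by reversing parts of words. His theorem concerns a different problem, on graphs that are not cubic, and we do not use it.

Several of our ingredients are standard in reversible computing. We make a computation reversible by touring its configuration tree, following Lange, McKenzie, and Tapp~\cite{LMT}, and we update two copies of a configuration alternately, in the manner of Bennett~\cite{Ben}. The idea of specifying a gadget by a few forward traversals, and relying on time reversal to reset it, comes from Tsukiji and Hagiwara~\cite{TH} and Demaine, Hearn, Hendrickson, and Lynch~\cite{DHHL}; our merge gadget plays the role of their reversible fan-in. Laying out a Turing machine tape cell by cell to obtain hardness at bounded width follows Wrochna~\cite{Wro}.

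\section{Rotations, retracing, and gadgets}

\subsection{The algorithm}

Let $G$ be a cubic graph with a fixed vertex $s$ and a fixed edge at $s$. We allow parallel edges in intermediate constructions, but our final graphs will be simple. A \emph{state} is a pair $(P,e)$, where $P$ is a Hamiltonian path that begins with $s$ and the fixed edge, and $e$ is one of the two unused edges at the last vertex of $P$. We call this vertex the \emph{tip}, and $e$ the \emph{next edge}. The state is \emph{closing} if $e$ is incident to $s$.

We write paths as words of vertices, with a bar for reversal. In a state that is not closing, $e$ joins the tip to a vertex $u\ne s$, the \emph{pivot}. Adding $e$ and removing the edge $g$ that follows $u$ on $P$ performs the \emph{rotation}
\[
P=\alpha\,u\,\beta\ \xrightarrow{\;u\;}\ \alpha\,u\,\rev\beta=P'.
\]
Define $I(P,e)=(P',g)$, and let $I$ fix the closing states. Let $J$ replace the next edge of a state by the other unused edge at its tip. Both $I$ and $J$ are involutions, so $R=J\circ I$ is a bijection on states. A \emph{step} is an application of $R$ to a state that is not closing, and a \emph{run} is a sequence of consecutive steps. After a step, the next edge is the one at the new tip that neither lies on the path nor was just removed.

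\begin{definition}
Given a Hamiltonian cycle $C$ through the fixed edge, let $c$ be its other edge at $s$. The lollipop algorithm starts from $J(C-c,c)$, takes steps until it reaches a closing state $(P,e)$, and returns $P+e$. The \emph{lollipop problem} is to compute this cycle from $G$, $C$, $s$, and the fixed edge. The \emph{lollipop edge problem} is to decide whether it contains a given edge.
\end{definition}

The algorithm terminates because the orbit of its first state under $R$ contains the closing state $(C-c,c)$. It uses polynomial space, so the two problems belong to $\FPP$ and $\PSPACE$ respectively.

\begin{observation}
\label{obs:retrace}
Suppose that a run leads from state $\sigma$ to state $\tau$.
\begin{enumerate}
\item[(a)] A run through the same paths in reverse order leads from $J\tau$ to $J\sigma$.
\item[(b)] Let $\gamma$ be a subpath of the first path that contains neither $s$ nor any pivot or tip of the run. Then $\gamma$ or $\rev\gamma$ is a subpath throughout. Replacing it throughout by another path with the same vertices and the same ends gives another run.
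\end{enumerate}
\end{observation}

\begin{proof}
Part (a) follows from $RJR=J$. For (b), each edge that is added or removed joins a pivot to a tip, so it is not incident to $\gamma$. The replacement does not alter the order of the vertices outside $\gamma$, which is what determines the removed edges.
\end{proof}

\subsection{Gadgets}

A \emph{gadget} is given by a word of vertices, with consecutive vertices adjacent, and a matching of additional edges called \emph{chords}. Its first and last vertices each have an edge to the rest of the graph, called an \emph{arm}. Each vertex that is not on a chord is a \emph{port}, and has one more edge to the rest of the graph, called a \emph{wire}. A gadget has one or two \emph{settings}, which are designated Hamiltonian paths of the gadget from its first vertex to its last. Setting~$0$ is its defining word.

A gadget is \emph{at rest} in $P$ if $P=A\gamma B$ or $P=A\rev\gamma B$, where $\gamma$ is a setting and $A$ and $B$ are nonempty. Its \emph{direction} is forward in the first case and backward in the second. A state $(P,e)$ \emph{enters} the gadget at port $p$ if the gadget is at rest and $e$ is the wire at $p$. We use two kinds of behavior from such a state.
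\begin{itemize}
\item The algorithm \emph{passes} from $p$ to another port $q$ if, after steps whose pivots and new tips all lie in the gadget, the tip is $q$ and the next edge is its wire. The pass is \emph{clean} if the resulting path has the form $A\gamma'B\delta$, where $\gamma'$ and $\delta$ lie in the gadget.
\item The algorithm \emph{bounces} if, after steps whose pivots all lie in the gadget, it reaches $J(P',e)$, where $P'$ is $P$ with the setting of the gadget changed. The tip must remain in the gadget until the last of these steps, which removes $e$.
\end{itemize}
A pass leaves at rest every other gadget that was at rest, and a clean pass also preserves their directions. By Observation~\ref{obs:retrace}(a), a bounce from setting~$0$ to setting~$1$ implies a bounce from setting~$1$ to setting~$0$, at the same port and in the same direction.

\begin{lemma}
\label{lem:excursion}
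Suppose that, from $(P,e)$, the algorithm passes through a sequence of distinct gadgets and then bounces off one more gadget, all of them at rest in $P$. Then it goes on to reach $J(P',e)$, where $P'$ is $P$ with the setting of the last gadget changed.
\end{lemma}

\begin{proof}
Let $(Q,f)$ be the state that enters the last gadget, so that the bounce leads to $J(Q',f)$. By Observation~\ref{obs:retrace}(b) there is a run from $(P',e)$ to $(Q',f)$. Reverse it by Observation~\ref{obs:retrace}(a).
\end{proof}

\begin{definition}
A \emph{merge gadget} has two entrance ports, each of which passes to a common exit port. A \emph{memory gadget with $w$ tests} has two settings and a \emph{toggle} port at which the algorithm bounces. Each of its tests consists of three more ports, an entrance and exits $0$ and $1$. In setting $b$, the entrance of a test passes to exit $b$ of that test. A \emph{plug} is a gadget with one vertex; we use plugs only to terminate unused wires.
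\end{definition}

\subsection{Connectivity}

We will not need to check the connectivity of our constructions, because the behavior of the algorithm lets us remove their two-edge cuts.

\begin{lemma}
\label{lem:connect}
Suppose that the algorithm, on an input with graph $G$, takes at least one step and closes its final path with an edge other than the initially removed edge $c$. Then in polynomial time we can transform $G$ into a simple 3-connected cubic minor on which the algorithm performs the same steps, by repeatedly replacing a subgraph in which the path never changes by a single edge. If $G$ is bipartite, so is this minor.
\end{lemma}

\begin{proof}
Being Hamiltonian, $G$ has no cut edge. Consider a two-edge cut, and let $S$ be the side that does not contain $s$. The cycle $C$ uses both cut edges.

If a path uses only one cut edge, then it ends with a subpath through all of $S$. From such a path, the tip stays in $S$ and the part of the path outside $S$ is unchanged, until the next edge is the other cut edge. If $c$ were in the cut, the algorithm would therefore close with $c$. So the initial path uses both cut edges, traverses $S$ in a subpath $\theta$, and has its tip outside $S$.

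Suppose that the tip enters $S$, and that it first does so in a step from state $\sigma$. This step has its pivot outside $S$ and removes a cut edge $g$, which is not incident to $s$. Because the algorithm terminates, $g$ later becomes the next edge. The state at the first such time is $I\sigma'$, where $\sigma'$ is $\sigma$ with $\theta$ replaced by a path through $S$ with the same ends. One more step gives $J\sigma'$. By Observation~\ref{obs:retrace} the algorithm then retraces its steps and closes with $c$, a contradiction.

Thus $S$ contains no tip or pivot, and neither cut edge is ever removed. Replace $S$ and the two cut edges by a single edge, which becomes the fixed edge if one of the cut edges was fixed. This produces a loopless cubic minor with the same steps. If $G$ is bipartite, counting modulo three the edge ends of each color in $S$ shows that the two cut edges meet $S$ in opposite colors, so the minor is bipartite.

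Repeat until there is no two-edge cut. The vertex $s$, the first tip, and the first pivot all survive, and a 3-edge-connected cubic graph with more than two vertices is simple and 3-connected.
\end{proof}

\section{Computing by single bit flips}

Lemma~\ref{lem:excursion} will let us test some bits and then flip one other bit. In this section we put polynomial-space computation into a matching form.

\begin{definition}
A \emph{scanner} of width $w$ on $n$ bits has $n$ layers of $w$ nodes, with an initial node in layer~$1$. Each node in layer $i$ has an outcome for each value of bit $i$. An outcome is a node of layer $i+1$, or an index $j$ with $\max(1,i-w)\le j\le i$, or (only if $i=n$) the symbol $\halt$. The value of the scanner on a string is the index or symbol reached by following outcomes from the initial node.
\end{definition}

\begin{lemma}
\label{lem:scanners}
For each $F\in\FPP$ there is a constant $w$ with the following property. From an input $v$ we can construct, in polynomial time, a string $z_0\in\{0,1\}^n$ and scanners $\Next$ and $\Prev$ of width $w$, for which there is a sequence $z_0,\dots,z_T$ such that:
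\begin{itemize}
\item for $0\le t<T$, the strings $z_t$ and $z_{t+1}$ differ exactly in bit $\Next(z_t)=\Prev(z_{t+1})$;
\item $\Prev(z_0)=\Next(z_T)=\halt$; and
\item $F(v)$ is written in known positions of $z_T$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a deterministic one-tape Turing machine that computes $F(v)$ within $m$ cells, for $m$ polynomial in $|v|$. We may assume that it begins and ends with its head on cell $m$, and that it has a single halting state, which has no outgoing transitions and is not its initial state. Form the graph of all configurations on $m$ cells, with an edge for each move. Every configuration has at most one outgoing edge, and the final configuration has none. Therefore the undirected component of the initial configuration is a tree, and the final configuration is its only halting configuration.

We tour this tree as in~\cite{LMT}. Label each edge at a configuration by its transition rule and by whether it is incoming or outgoing, and fix a cyclic order on the finitely many labels. A \emph{dart} is a configuration together with the label of an incident edge. Its successor is obtained by crossing that edge and selecting the next incident edge at the other end. In a tree, this permutes the darts in a single cycle. Start with any dart at the initial configuration, and stop at the first dart at the final configuration. The successor and predecessor of a dart are determined by its state and label and the cells within distance two of the head.

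Encode a dart by $m$ blocks of $O(1)$ bits. A block holds a tape symbol and a head field, which is zero if the head is elsewhere and otherwise is a nonzero code for the state and label. It also holds one \emph{marker} bit, normally zero, for each ordered pair of possible contents (symbols and head fields) of itself and its neighboring blocks. To go from a dart with its head at cell $i$ to its successor, set the marker in block $i$ that names the old and new contents, flip the bits in which these contents differ from left to right, and clear the marker. This defines $z_0,\dots,z_T$. The string $z_0$ does not recur, because the darts are distinct and the intermediate strings have a marker set.

Call a block \emph{active} if its head field or one of its markers is nonzero. In every $z_t$, the next and previous flips lie within two blocks of the leftmost active block, and are determined by these at most five blocks and their position. If no marker is set, this follows from the locality of successors and predecessors. If a marker is set, it names the list of flips in progress, and comparison with the old contents shows how many have been made.

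Each scanner remembers the last five blocks that it has read, together with its progress through the current block. It answers when it has read two blocks beyond the first active one, or reaches the end of the string. The scanner $\Next$ answers $\halt$ if there is no marker and the head is on cell $m$ in the halting state. The scanner $\Prev$ also remembers whether all bits so far agree with $z_0$, and answers $\halt$ if they all do. In $z_0$ and $z_T$ only the last block is active, so these answers are given in layer~$n$. Answers on strings outside the sequence may be chosen arbitrarily. Both scanners remember $O(1)$ bits, so they have constant width, and they can be constructed layer by layer in polynomial time.
\end{proof}

A scanner may read the bit that it asks to flip, whereas Lemma~\ref{lem:excursion} requires distinct gadgets. We therefore store two strings $x$ and $y$, and let each scanner read one of them and modify the other. Write $x^j$ for $x$ with bit $j$ flipped.

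\begin{definition}
\label{def:simulate}
A cubic graph \emph{simulates} $\Next$ and $\Prev$ if it has distinct Hamiltonian paths $P(x,y)$, computable in polynomial time from $x,y\in\{0,1\}^n$, with the following properties. They begin with $s$ and the fixed edge and end at a common vertex $\rho$. Their unused edges at $s$ are $\estart$ and $\estop$, and their unused edges at $\rho$ are $\enext$ and $\eprev$. Moreover:
\begin{enumerate}
\item From $(P(x,y),\enext)$ the algorithm reaches $(P(x^j,y),\eprev)$ if $\Next(y)=j$, and reaches a closing state with edge $\estop$ if $\Next(y)=\halt$.
\item From $(P(x,y),\eprev)$ it reaches $(P(x,y^j),\enext)$ if $\Prev(x)=j$, and reaches a closing state with edge $\estart$ if $\Prev(x)=\halt$.
\item These runs take $O(n)$ steps, and $\rho$ is not the tip of any of their intermediate states.
\item For each $i$ there is a designated \emph{indicator edge} that belongs to the closing path in the first property if and only if $x_i=0$.
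\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:reduction}
Suppose that for each $w$ we can construct in polynomial time, from any two scanners of width $w$ given by Lemma~\ref{lem:scanners}, a simulating graph whose pathwidth is bounded in terms of~$w$. Then the lollipop problem is $\FPP$-complete, and the lollipop edge problem is $\PSPACE$-complete, under many-one reductions, for 3-connected cubic graphs of some constant pathwidth. If the simulating graphs are all planar, or all bipartite, then this restriction can be added.
\end{lemma}

\begin{proof}
Let $F$ map a list of quantified Boolean formulas to the list of their truth values. Every function in $\FPP$ reduces to $F$, because each bit of its (padded) output is a $\PSPACE$ predicate. Apply Lemma~\ref{lem:scanners} to $F$, and construct a simulating graph.

Since $\Prev(z_0)=\halt$, a run of $O(n)$ steps leads from $(P(z_0,z_0),\eprev)$ to a closing state $(Q,\estart)$. Compute this run, and take $C=Q+\estart$ as the input cycle. The algorithm begins at $J(Q,\estart)$, so by Observation~\ref{obs:retrace}(a) it reaches $(P(z_0,z_0),\enext)$. For $t=0,\dots,T-1$ it then goes through the states
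\begin{equation}
\label{eq:run}
(P(z_t,z_t),\enext),\qquad (P(z_{t+1},z_t),\eprev),\qquad (P(z_{t+1},z_{t+1}),\enext).
\end{equation}
Finally it closes with $\estop$. The indicator edges of its output give $z_T$, and hence $F(v)$.

Because $\estop\ne\estart$, Lemma~\ref{lem:connect} applies. It preserves planarity and bipartiteness and does not increase pathwidth. We recover the output for the original graph by putting back the subpaths of $C$ that were replaced.

For the edge problem, use a single formula, encoding tape symbols so that its truth corresponds to a zero in one known bit of $z_T$, and ask about the indicator edge of this bit. If Lemma~\ref{lem:connect} eliminates that edge, then its membership in the path never changes and we know the answer. In this case ask instead about the fixed edge or about $\estart$, as appropriate.
\end{proof}

\section{Bipartite graphs}

\subsection{Clean gadgets}

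In the calculations below, each arrow is one step and is labeled by its pivot.

\begin{lemma}
\label{lem:merge}
There is a gadget that, when forward, is a merge gadget with clean passes.
\end{lemma}

\begin{proof}
Use the word $\vx{123456789}$ with chords $\vx{19}$, $\vx{25}$, and $\vx{37}$. The entrances are $\vx6$ and $\vx8$, and the exit is $\vx4$:
\begin{align*}
A\wo{123456789}B&\piv6 A\wo{123456}\rev B\wo{987}\piv3 A\wo{123789}B\wo{654},\\
A\wo{123456789}B&\piv8 A\wo{12345678}\rev B\wo{9}\piv1 A\wo{19}B\wo{8765432}\piv5 A\wo{19}B\wo{8765234}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:memory}
For each $w$ there is a gadget that, when forward, is a memory gadget with $w$ tests and clean passes.
\end{lemma}

\begin{proof}
A \emph{sensor} is the gadget $\vx{1234567}$ with chords $\vx{15}$ and $\vx{37}$. When it is forward, it passes cleanly from $\vx4$ to $\vx2$:
\[
A\wo{1234567}B\piv4 A\wo{1234}\rev B\wo{765}\piv1 A\wo{1567}B\wo{432}.
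\]
By the symmetry $i\mapsto 8-i$, when it is backward it passes cleanly from $\vx4$ to $\vx6$.

Let $L$ be the concatenation of $w$ sensors. With seven new vertices, form the word $\vx{12}\,L\,\vx{34567}$, add chords $\vx{14}$, $\vx{27}$, and $\vx{36}$, and let $\vx5$ be the toggle. Entering it gives
\begin{align*}
A\wo{12}L\wo{34567}B
&\piv5 A\wo{12}L\wo{345}\rev B\wo{76}
\piv3 A\wo{12}L\wo{367}B\wo{54}
\piv1 A\wo{145}\rev B\wo{763}\rev L\wo{2}\\
&\piv7 A\wo{145}\rev B\wo{72}L\wo{36}
\piv5 A\wo{14563}\rev L\wo{27}B.
\end{align*}
This is a bounce, with $\vx{14563}\,\rev L\,\vx{27}$ as setting~$1$. The sensors are forward in setting~$0$ and backward in setting~$1$, so they provide the tests.
\end{proof}

\subsection{Wiring}
\label{sec:wiring}

Given the scanners, create memory gadgets $X_i$ and $Y_i$, with $w$ tests each, for $1\le i\le n$. Identify the nodes in layer $i$ of $\Next$ with the tests of $Y_i$, and those of $\Prev$ with the tests of $X_i$. Create vertices $s$ and $\rho$ with two ports each. Give each test exit a \emph{destination}, according to its outcome:
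\begin{itemize}
\item For a node of the next layer, the destination is the entrance of that node's test.
\item For an index $j$, it is the toggle of $X_j$ in the case of $\Next$, and of $Y_j$ in the case of $\Prev$.
\item For $\halt$, it is the port $\estop$ of $s$ in the case of $\Next$, and $\estart$ in the case of $\Prev$.
\end{itemize}
The destinations of the ports $\enext$ and $\eprev$ of $\rho$ are the entrances for the initial nodes of the two scanners. Wire each of these ports to its destination, using a binary tree of merge gadgets when several share a destination. Wire each remaining port to a plug. Finally, join all the gadgets by their arms into a path from $s$ to $\rho$, the \emph{spine}. Let $P(x,y)$ be this path with the settings of the memory gadgets given by $x$ and $y$.

The \emph{route} of a scanner on a string is the sequence of wires and gadgets that corresponds to its evaluation. It starts at $\rho$, alternates between merge trees and tests, and ends at a toggle or at $s$. It contains no gadget twice, since it tests each bit of one string at most once and can only toggle a bit of the other.

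Let \emph{column} $i$ consist of $X_i$, $Y_i$, and the merge trees and plugs that feed their ports. Put $\rho$ in column $1$, and put $s$ and its merge trees in column $n$. For fixed $w$, every column has $O(1)$ vertices and every wire joins columns at distance $O(1)$.

\begin{theorem}
\label{thm:bipartite}
There is a constant $k$ such that, for 3-connected bipartite cubic graphs of pathwidth at most $k$, the lollipop problem is $\FPP$-complete and the lollipop edge problem is $\PSPACE$-complete, under many-one reductions.
\end{theorem}

\begin{proof}
Use the gadgets of Lemmas~\ref{lem:merge} and~\ref{lem:memory}, all forward, on a spine that visits the columns in the order $n,\dots,1$. Because passes are clean, each gadget on a route is still at rest and forward when it is entered. So the algorithm follows the route, and either reaches a closing state or bounces and returns to $\rho$ by Lemma~\ref{lem:excursion}. Edge $\vx{12}$ of $X_i$ belongs only to setting~$0$ and serves as its indicator. Thus the graph simulates the scanners. The number of edges leaving any prefix of the spine is at most a constant $K$.

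To make the graph bipartite, color the pivots in the displayed calculations white and the other gadget vertices black. The white vertices are $\vx1,\vx3,\vx5,\vx6,\vx8$ in a merge gadget, $\vx1,\vx4,\vx7$ in a sensor, and $\vx1,\vx3,\vx5,\vx7$ among the seven other vertices of a memory gadget. Color $s$ white, and color $\rho$ and the plugs black. Every chord and wire has ends of different colors. In each run of Definition~\ref{def:simulate}, all pivots are white and all tips are black, so no monochromatic edge is added or removed. The same is true of a change of setting. Hence the monochromatic edges belong to all of the paths in these runs.

Subdivide each monochromatic edge by a new vertex of the opposite color. The spine now alternates in color from $s$ to $\rho$, so the color classes have equal size. By counting edge ends, there are equally many new vertices of each color. Join the $i$th new white vertex along the spine to the $i$th new black vertex. The result is cubic and bipartite. It still simulates the scanners, because no new vertex becomes a tip or a pivot.

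In any prefix of the spine, the sizes of the color classes differ by at most one. Counting edge ends again, the numbers of new vertices of the two colors in the prefix differ by at most $K+3$, and this difference is the number of joining edges that leave the prefix. So the cutwidth, and therefore the pathwidth, is at most $2K+3$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Planar graphs}

In a drawing of the preceding construction, wires cross the spine, wires cross each other, and chords cross within the gadgets. We remove these three kinds of crossing in turn.

Call a gadget \emph{planar} if it can be drawn without crossings in a disk, with its arms and wires reaching the boundary. Call it \emph{two-way} if it has its specified behavior in both directions. A \emph{flat drawing} places the word of a gadget on a horizontal line and assigns each chord and port to the upper or lower side, so that chords on the same side are nested or disjoint and no chord spans a port on its own side. A gadget with a flat drawing is planar (Figure~\ref{fig:flat}).

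\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.6,v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=11pt,font=\scriptsize\sffamily}]
\draw[very thick] (0.3,0)--(6.7,0);
\draw (1,0) to[bend right=70] (4,0);
\draw (3,0) to[bend left=70] (6,0);
\draw (2,0)--(2,2) (5,0)--(5,-2);
\foreach \x in {1,...,6} \node[v] at (\x,0) {\x};
\begin{scope}[xshift=8cm]
\draw[very thick] (0.3,0)--(15.7,0);
\draw (2,0) to[bend left=70] (5,0);
\draw (9,0) to[bend left=70] (15,0);
\draw (10,0) to[bend left=70] (13,0);
\draw (4,0) to[bend right=55] (12,0);
\draw (7,0) to[bend right=55] (11,0);
\foreach \x in {1,6,8} \draw (\x,0)--(\x,2);
\foreach \x in {3,14} \draw (\x,0)--(\x,-2);
\foreach \y [count=\x] in {a,b,c,d,e,f,g,h,i,j,k,l,m,n,o} \node[v] at (\x,0) {\y};
\end{scope}
\end{tikzpicture}
\caption{Flat drawings of a crosswalk (left) and of one unit of the planar memory gadget (right).}
\label{fig:flat}
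\end{figure}

\subsection{Crossing the spine}

A \emph{crosswalk} is the gadget $\vx{123456}$ with lower chord $\vx{14}$, upper chord $\vx{36}$, upper port $\vx2$, and lower port $\vx5$. It can replace any crossing of a wire with the spine.

\begin{lemma}
\label{lem:crosswalk}
In either direction, a crosswalk passes from either port to the other. The pass leaves the part of the path before the crosswalk unchanged and reverses the part after it.
\end{lemma}

\begin{proof}
By the symmetry $i\mapsto 7-i$, it suffices to enter at $\vx2$:
\begin{align*}
A\wo{123456}B&\piv2 A\wo{12}\rev B\wo{6543}\piv6 A\wo{12}\rev B\wo{6345},\\
A\wo{654321}B&\piv2 A\wo{65432}\rev B\wo{1}\piv4 A\wo{6541}B\wo{23}\piv6 A\wo{632}\rev B\wo{145}.\qedhere
\end{align*}
\end{proof}

These passes are not clean, so we lose track of the directions of the other gadgets. However, two crosswalks can force a gadget between them into a known direction.

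\begin{lemma}
\label{lem:spiral}
For each gadget $\Gamma$ with a flat drawing there is a planar gadget $\Gamma^*$, with corresponding settings and with corresponding ports in the same cyclic order, that has the following behavior in both directions. At an upper port it has the passes and bounces that $\Gamma$ has when forward. At a lower port it has the passes and bounces that $\Gamma$ has when backward.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[very thick,rounded corners] (-5,2)--(4,2)--(4,-1)--(-3,-1)--(-3,0)--(3,0)--(3,1)--(-4,1)--(-4,-2)--(5,-2);
\draw (-1,0)--(-1,2.8) (1,0)--(1,-2.8);
\draw[fill=white] (-2,-0.42) rectangle (2,0.42);
\node at (0,0) {$\Gamma$};
\foreach \x/\y in {-1/1,-1/2,1/-1,1/-2} \draw[fill=white] (\x,\y) circle (0.2);
\end{tikzpicture}
\caption{The gadget $\Gamma^*$, shown with one upper and one lower port. The thick curve is the spine and the circles are crosswalks.}
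\label{fig:spiral}
\end{figure}

\begin{proof}
Draw five horizontal segments, numbered from top to bottom, with $\Gamma$ on the third. Join them into a double spiral that traverses them in the order $1,4,3,2,5$, as in Figure~\ref{fig:spiral}. Extend each upper wire across segments $2$ and $1$, and each lower wire across segments $4$ and $5$, using a separate crosswalk at each crossing.

On its way in from any port, the algorithm passes through two crosswalks, first $W_1$ and then $W_2$, and $\Gamma$ initially lies between them on the path. If the initial order is $W_1,\Gamma,W_2$, then the first pass reverses $\Gamma$ and puts it after $W_2$, and the second reverses it again. If the initial order is $W_2,\Gamma,W_1$, then only the second pass reverses $\Gamma$. In both cases $\Gamma$ ends up with the direction that it has in the order $W_1,\Gamma,W_2$. This is forward for an upper port and backward for a lower port.

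If the algorithm now passes through $\Gamma$, it leaves through the two crosswalks of another port, which are still at rest. If it bounces off $\Gamma$, it bounces off $\Gamma^*$ by Lemma~\ref{lem:excursion}.
\end{proof}

\subsection{Merging and crossing wires}

\begin{lemma}
\label{lem:junction}
There is a two-way planar gadget, the \emph{junction}, with three ports and with passes from $\vx1$ to $\vx2$, from $\vx2$ to $\vx3$, and from $\vx3$ to $\vx2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:spiral} to the word $\vx{123}$, with no chords, upper ports $\vx1$ and $\vx2$, and lower port $\vx3$. The three passes are
\[
A\wo{123}B\piv1 A\wo1\rev B\wo{32},\qquad
A\wo{123}B\piv2 A\wo{12}\rev B\wo{3},\qquad
A\wo{321}B\piv3 A\wo3\rev B\wo{12}.\qedhere
\]
\end{proof}

A junction is a merge gadget with entrances $\vx1$ and $\vx3$. Junctions also let wires cross.

\begin{observation}
\label{obs:cross}
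A crossing of two directed wires can be replaced by two junctions, drawn without crossings, provided that no route uses both wires.
\end{observation}

\begin{proof}
View the wires as going from northwest to southeast and from northeast to southwest. Place a junction on the west side, with port $\vx1$ to the northwest, $\vx3$ to the southwest, and $\vx2$ to the east. Place its mirror image, with ports $\vx1',\vx2',\vx3'$, on the east side, and wire $\vx2$ to $\vx2'$. The two wires are replaced by the traversals $\vx1,\vx2,\vx2',\vx3'$ and $\vx1',\vx2',\vx2,\vx3$, each of which passes once through each junction.
\end{proof}

\subsection{Planar memory}

\begin{lemma}
\label{lem:planar-memory}
For each $w$ there is a two-way planar memory gadget with $w$ tests. Around its boundary, the entrance of each test is immediately followed by its two exits.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:spiral}, it suffices to find a gadget that works when forward and has a flat drawing with all ports on the upper side, in this order.

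A \emph{unit} is the word $U=\vx{abcdefghijklmno}$ with upper chords $\vx{be},\vx{io},\vx{jm}$, lower chords $\vx{dl},\vx{gk}$, upper ports $\vx a,\vx f,\vx h$, and lower ports $\vx c,\vx n$ (Figure~\ref{fig:flat}). A forward unit passes cleanly from $\vx n$ to $\vx c$:
\begin{align*}
A\,U\,B
&\piv n A\wo{abcdefghijklmn}\rev B\wo{o}
\piv i A\wo{abcdefghio}B\wo{nmlkj}
\piv m A\wo{abcdefghio}B\wo{nmjkl}\\
&\piv d A\wo{abcdlkjmn}\rev B\wo{oihgfe}
\piv b A\wo{abefghio}B\wo{nmjkldc}.
\end{align*}
Write $\gamma=\vx{abefghio}$ and $\delta=\vx{nmjkldc}$ for the two resulting pieces.

Take $w$ units and three more vertices, and form the word $U_1\cdots U_w\,\vx{pqr}$. Add lower chords $\vx{q}\vx{n}_w$, $\vx{c}_1\vx{r}$, and $\vx{c}_j\vx{n}_{j-1}$ for $2\le j\le w$, and let the toggle $\vx p$ be an upper port. The chord $\vx{c}_1\vx{r}$ spans all the other lower chords, and each other new chord spans no lower chord or endpoint of one. So this is a flat drawing.

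Entering at $\vx p$ produces $A\,U_1\cdots U_w\wo p\rev B\wo{rq}$. The algorithm then passes cleanly through $U_w,\dots,U_1$ in turn, and finishes with
\begin{align*}
A\,\gamma_1\cdots\gamma_w\wo p\rev B\wo{rq}\delta_w\cdots\delta_1
&\piv r A\,\gamma_1\cdots\gamma_w\wo p\rev B\wo{r}\rev{\delta_1}\cdots\rev{\delta_w}\wo q\\
&\piv p A\,\gamma_1\cdots\gamma_w\wo{pq}\delta_w\cdots\delta_1\wo r B.
\end{align*}
This is a bounce, and defines setting~$1$.

Each unit provides one test, with entrance $\vx a$. In the next two calculations we omit its subscript and absorb the rest of the gadget into the surrounding subpaths. In setting~$0$ the test exits at $\vx h$:
\begin{align*}
A\,U\,B
&\piv a A\wo a\rev B\wo{onmlkjihgfedcb}
\piv e A\wo a\rev B\wo{onmlkjihgfebcd}\\
&\piv l A\wo a\rev B\wo{onmldcbefghijk}
\piv g A\wo a\rev B\wo{onmldcbefgkjih}.
\end{align*}
In setting~$1$ the path has the form $A\,\gamma\,D\,\delta\,B$, and the test exits at $\vx f$:
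\begin{align*}
A\wo{abefghio}D\wo{nmjkldc}B
&\piv a A\wo a\rev B\wo{cdlkjmn}\rev D\wo{oihgfeb}\\
&\piv c A\wo a\rev B\wo{cbefghio}D\wo{nmjkld}\\
&\piv e A\wo a\rev B\wo{cbedlkjmn}\rev D\wo{oihgf}.\qedhere
\end{align*}
\end{proof}

\subsection{Completeness}

\begin{theorem}
\label{thm:planar}
There is a constant $k$ such that, for 3-connected planar cubic graphs of pathwidth at most $k$, the lollipop problem is $\FPP$-complete and the lollipop edge problem is $\PSPACE$-complete, under many-one reductions.
\end{theorem}

\begin{proof}
We follow Section~\ref{sec:wiring}, using the memory gadgets of Lemma~\ref{lem:planar-memory} and using junctions as merge gadgets. We draw the wires first and the spine afterwards.

Place $\rho,X_1,Y_1,\dots,X_n,Y_n,s$ in a row from left to right, with a vertical strip for each column. Draw each memory gadget as a box, with its toggle on the bottom and its tests on the top, each entrance to the left of its two exits. Draw each merge tree or plug, without crossings, in a small neighborhood of the port that it feeds. A wire leading toward a test entrance or toward $s$ is drawn above the row, monotonically from left to right. A wire leading from a test exit toward a toggle goes rightward to the gap just after its own box, descends through this gap, and continues below the row. Use $O(1)$ line segments per wire, with wires meeting only in transverse crossings of two at a time.

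The parts above the row of the wires of any one route progress from left to right, and the route descends below the row at most once. So no route crosses itself, and we can replace all crossings of wires by Observation~\ref{obs:cross}. Each strip now contains $O(1)$ disjoint gadget disks and $O(1)$ pieces of wire.

Draw the spine as a simple curve from $s$ to $\rho$ that visits the strips from right to left. Within each strip it goes through every disk, entering by one arm and leaving by the other, and it may cross wires. This is possible because removing the disks and the part of the curve already drawn leaves the strip connected. The drawing in each strip has one of finitely many combinatorial types, so $O(1)$ crossings per strip suffice, and they can be found in polynomial time. Replace each of them by a crosswalk.

The resulting graph is cubic and planar. Every gadget on a route is two-way, and no route contains a gadget twice. (Different routes may use the middle wire of Observation~\ref{obs:cross} in opposite senses, which Lemma~\ref{lem:crosswalk} allows.) Hence the algorithm follows each route, whatever reversals occur along it, and either reaches a closing state or bounces and returns to $\rho$ by Lemma~\ref{lem:excursion}. Edge $\vx{qr}$ of $X_i$ belongs only to setting~$0$ and serves as its indicator. So the graph simulates the scanners.

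Each strip has $O(1)$ vertices, and each edge joins strips at distance $O(1)$. Therefore the bandwidth and the pathwidth are bounded, and Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Iteration and reconfiguration}

The map $R$ is a polynomial-time invertible bijection in the sense of~\cite{Epp}: encode a graph together with a state, using bit vectors for its sets of edges, and let $R$ fix all strings that are not valid encodings. Unlike the lollipop algorithm, its iteration does not stop at a closing state, but turns around.

\begin{theorem}
\label{thm:iterate}
Computing $R^{(N)}(\sigma)$ from a cubic graph, a state $\sigma$, and a binary number $N$ is $\FPP$-complete under Turing reductions. This holds for the graphs of Theorem~\ref{thm:bipartite} and for those of Theorem~\ref{thm:planar}.
\end{theorem}

\begin{proof}
Direct iteration uses polynomial space. For hardness, let $\sigma_0,\dots,\sigma_\ell$ be the run of the algorithm on an instance from Lemma~\ref{lem:reduction}. By Lemma~\ref{lem:connect}, we may identify its states with those of the simulating graph. The orbit of $\sigma_0$ is
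\[
\sigma_0,\dots,\sigma_\ell,\ J\sigma_\ell,\dots,J\sigma_0.
\]
We can tell in polynomial time which half of the orbit contains a given one of these states. Take steps until the state is closing or has tip $\rho$, which requires $O(n)$ steps. A closing state is in the first half exactly when its edge is $\estop$. By~\eqref{eq:run}, a state $(P(x,y),e)$ is in the first half exactly when either $x=y$ and $e=\enext$, or $x\ne y$ and $e=\eprev$.

Query $N=1,2,4,\dots$ until the answer is in the second half. This happens at the first power of two that exceeds $\ell$, which is at most $2\ell$. Binary search then finds $\sigma_\ell$, and with it the output of the algorithm. The number of queries is $O(\log\ell)$, which is polynomial.
\end{proof}

Bousquet et al.~\cite{Bou} studied whether one spanning tree can be changed into another by exchanging one edge at a time, keeping the maximum degree at most $d$. They proved this $\PSPACE$-complete for every $d\ge3$ and left open the case $d=2$, that of Hamiltonian paths; see also Kazazi~\cite{Kaz}.

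\begin{theorem}
\label{thm:reconfig}
It is $\PSPACE$-complete to decide whether two given Hamiltonian paths are connected by a sequence of Hamiltonian paths, each obtained from the previous one by exchanging one edge. This holds for planar graphs of maximum degree three and bounded pathwidth.
\end{theorem}

\begin{proof}
Membership follows from Savitch's theorem. For hardness, apply the proof of Lemma~\ref{lem:scanners} to a machine for quantified Boolean formulas whose last two configurations depend only on $m$ and on the answer. The tour of the configuration tree first reaches the final configuration along the last move of the computation. So we can compute in polynomial time the string $z^*$ that equals $z_T$ if the formula is true. If it is false, then $z^*$ is not among the $z_t$, because the tree has only one halting configuration.

Take the simulating graph from the proof of Theorem~\ref{thm:planar}. It is simple: chords within the basic gadgets join nonconsecutive vertices, and every wire joins a port of a crosswalk to a vertex outside that crosswalk. Delete $\estart$ and $\estop$. Now $s$ has degree one, so every Hamiltonian path begins with $s$ and the fixed edge, and the edge exchanges are exactly the rotations. The run of Lemma~\ref{lem:reduction} uses, in one sense or the other, every rotation available at each of its paths. Hence its paths are exactly those reachable from $P(z_0,z_0)$. Those that end at $\rho$ are listed in~\eqref{eq:run}, so $P(z^*,z^*)$ is reachable if and only if the formula is true.
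\end{proof}

\section{Conclusions}

We have shown that Thomason's lollipop algorithm has the full power of iterated reversible computation. Neither planarity nor bipartiteness reduces this power, even together with 3-connectivity and bounded pathwidth, although the two in combination make the algorithm fast.

Our pathwidth bound is large, and we have not determined the least width at which the problem becomes hard. Our results also do not settle whether finding an arbitrary second Hamiltonian cycle in a cubic graph is $\PPA$-complete. On the graphs constructed here, that problem is easy.

\end{document}
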